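# A short proof of the Mj–Reeves combination theorem and its converse

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the Mj–Reeves combination theorem for trees of strongly relatively hyperbolic spaces, together with its converse, from three textbook facts about hyperbolic spaces. We quote neither the Bestvina–Feighn theorem nor any result on electric geometry. The main tool is a lemma that pairs off the sides of a geodesic polygon. One application gives the Bestvina–Feighn theorem, and a second gives the relative theorem.

## 1. Introduction

### Definitions and statement

**Relative hyperbolicity** [F]. Let $Y$ be a geodesic space and $\mathcal H$ a uniformly separated family of closed subsets. The coned-off space $\hat Y$ has a cone point $c_H$ for each $H\in\mathcal H$, joined to every point of $H$ by an edge of length $1/2$.

A path is a *$K$-quasigeodesic* if each subpath, with ends $p,q$, has length at most $Kd(p,q)+K$. It is *without backtracking* if it never returns to the cone over any $H$ after leaving it. Its first and last points in $H$ are its *entry* and *exit* points.

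The space $Y$ is *strongly hyperbolic relative to $\mathcal H$* if $\hat Y$ is hyperbolic and has *bounded penetration*. This means that for each $K$ there is $D$ such that, for any two $K$-quasigeodesics of $\hat Y$ without backtracking and with the same ends in $Y$:

- if only one meets $H$, its entry and exit points are $D$-close in $Y$;
- if both meet $H$, their entry points are $D$-close in $Y$, and so are their exit points.

**Trees of spaces.** Let $T$ be a tree. Suppose we are given geodesic spaces $Z_v,Z_e$ for its vertices and edges, and maps $f_v:Z_e\to Z_v$ and $f_w:Z_e\to Z_w$ for each edge $e=vw$. The total space $Z$ is the union of the $Z_v$ with a unit segment, called a *bridge*, from $f_v(z)$ to $f_w(z)$ for each $z\in Z_e$. The projection $Z\to T$ is 1-Lipschitz.

A *hallway* of length $2m$ is a sequence of geodesic *rungs* $\sigma_i\subset Z_{v_i}$, monotonically parametrized by $[0,1]$, where $v_{-m},\dots,v_m$ is a geodesic in $T$. Write $\ell_i$ for the length of $\sigma_i$. The hallway is

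- *$\rho$-thin* if $d_Z(\sigma_i(t),\sigma_{i+1}(t))\le\rho$ for all $i,t$;
- *$\lambda$-hyperbolic* if $\lambda\ell_0\le\max(\ell_{-m},\ell_m)$.

*Hallways flare* if there are $\lambda>1$ and $m$ with the following property: for each $\rho$ there is $G$ such that every $\rho$-thin hallway of length $2m$ with $\ell_0\ge G$ is $\lambda$-hyperbolic.

**The setting.** Let $X$ be a tree of uniformly strongly relatively hyperbolic spaces $(X_v,\mathcal H_v)$ and $(X_e,\mathcal H_e)$. Assume:

1. *Qi-embedded condition.* The maps $f_v:X_e\to X_v$ are uniform quasi-isometric embeddings.
2. *Strict type preservation.* Each member of $\mathcal H_e$ maps into a member of $\mathcal H_v$. The preimage of a member of $\mathcal H_v$ is empty or a member of $\mathcal H_e$.
3. *Qi-preserving electrocution.* The induced maps $\hat X_e\to\hat X_v$ are uniform quasi-isometric embeddings.

Let $\hat X$ be the total space of the tree of coned-off spaces, omitting the superfluous bridges at interior points of cone edges. The cone points and the bridges between them form a graph, whose components we call *cone trees*. By (2), a cone tree $\tau$ projects locally injectively, and hence injectively, to $T$. So $\tau$ is a tree, isometrically embedded in $\hat X$.

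Let $C_\tau\subset X$ be the union of the sets $H$ with $c_H\in\tau$, and let $\mathcal C=\{C_\tau\}$. A hallway in $\hat X$ is *cone-bounded* if all the $\sigma_i(0)$ lie in one cone tree and all the $\sigma_i(1)$ lie in one cone tree.

**Theorem** (Mj–Reeves [MR, Theorems 4.5 and 4.7]). *Assume (1)–(3). Then $X$ is strongly hyperbolic relative to $\mathcal C$ if and only if both of the following hold.*

4. *Hallways flare in $\hat X$.*
5. *Cone-bounded hallways strictly flare: there are $\lambda>1$ and $m$ such that every cone-bounded hallway of length $2m$ is $\lambda$-hyperbolic.*

No properness, local finiteness or group action is assumed. The statement for graphs of groups [MR, Theorem 4.6] is the case of a tree of Cayley graphs. Section 5 compares our conventions with the wording of [MR].

### Previous proofs

The proof in [MR], the shortest I know of, is a reduction to four results:

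- the Bestvina–Feighn combination theorem [BF];
- its converse, due to Gersten [Ge] and Bowditch [B2] (see also [MS]);
- the tracking and penetration theorems for electric quasigeodesics, which go back to Farb [F] and Klarreich [Kl];
- the hyperbolicity of partially electrocuted spaces, proved in detail in [MP].

Gautero [Ga] obtains a combination theorem independently of [BF], through a lengthy explicit description of quasigeodesics. Kapovich and Sardar [KS] reprove [BF] under a weaker flaring hypothesis, over several chapters of a monograph.

### What is new

The contribution is a proof that quotes none of these results.

- **Bestvina–Feighn.** Their strategy of pairing sides of polygons and comparing lengths is kept. We work with sums of loops and a minimal matching, so no disc diagrams are needed. The argument ends in the single inequality $3|S|\le2|S|+O(n\log n)$.
- **Electric geometry.** A second use of the same polygon lemma replaces the tracking theorems.
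- **Partial electrocution.** This is replaced by the fact that a cycle in a forest is zero.

We also prove that penetration is bounded in the metric of $X$, and not only in that of $\hat X$. In [MR] this step is stated as an equivalence without argument. Of hypothesis (1), only the coarse Lipschitz bound is used.

### What is assumed

A loop has *area at most $A$* if it is a sum of at most $A$ loops of length at most $M$, where $M$ is a sufficiently large fixed constant. Sums are taken as 1-chains: paths may be subdivided, and a path cancels its reverse.

We use these facts about a hyperbolic geodesic space [BH, III.H.1.17, 1.7 and 2.7].

- **Thin triangles.** For some $\delta$, each geodesic triangle maps to a tripod, isometrically on each side, with fibres of diameter at most $\delta$. In particular, quadrilaterals are $2\delta$-slim.
- **Morse lemma.** A quasi-isometrically embedded interval is uniformly Hausdorff close to a geodesic with the same ends.
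- **Linear isoperimetric inequality.** A loop of length $n$ has area $O(n+1)$.

Implied constants depend only on the constants in the hypotheses, and $|\cdot|$ denotes length. Paths are piecewise geodesic and do not turn round inside a bridge or cone edge.

## 2. Four lemmas

The first lemma is Gromov's subquadratic criterion (see [B1, W]). We include a proof, whose last step is the standard deduction of hyperbolicity from stability of quasigeodesics [Bon].

**Lemma 1.** *A geodesic space in which loops of length at most $n$ have area $o(n^2)$ is hyperbolic.*

*Proof.* Let $\sigma$ be a geodesic. Let $\beta$ be a path with the same ends, each of whose subpaths has length at most three times the distance between its ends. Let $p\in\sigma$ be at maximal distance $r$ from $\beta$.

Follow $\sigma$ from $p$ for distance $2r$ in both directions, stopping if an end is reached. Join the two resulting points to nearest points of $\beta$, and close up along $\beta$. This gives a loop $c$ of length at most $24r$. It meets the open ball $B(p,r)$ exactly in a segment of $\sigma$ of length $2r$.

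The functions $g=\max(0,r-d(p,\cdot))$ and $h=d(\sigma(0),\cdot)$ are 1-Lipschitz, and $\left|\oint_c g\,dh\right|=r^2$. Over a loop of length at most $M$, this Stieltjes integral has absolute value at most $M^2$. Hence $r^2\le M^2\operatorname{Area}(c)=o(r^2)$, so $r$ is at most a constant $r_0$.

A point $q\in\beta$ cuts $\beta$ into two parts. By connectedness, some point of $\sigma$ is within $r_0$ of both. The corresponding subpath of $\beta$ through $q$ has length at most $6r_0$, so $d(q,\sigma)\le4r_0$.

Now take a triangle $xyz$, and let $w\in[x,y]$ be nearest to $z$. Both $[z,w]\cup[w,x]$ and $[z,w]\cup[w,y]$ qualify as $\beta$. So $[x,y]$ lies within $4r_0$ of the other two sides. ∎

**Lemma 2 (matching).** *Let $\alpha$ be a quasi-isometric embedding of a compact interval $I$ in a hyperbolic space. Let $\sigma$ be a geodesic whose ends are within $\rho\ge1$ of the corresponding ends of $\alpha$. After deleting length $O(\rho)$ from the ends of $I$ and $\sigma$, there is an increasing $O(1)$-bi-Lipschitz homeomorphism $\mu$ between the remaining, possibly empty, intervals, with $d(\alpha(t),\mu(t))=O(1)$. The implied constants do not depend on $\rho$.*

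*Proof.* By the Morse lemma and slim quadrilaterals, we may delete $O(\rho)$ from the ends of $I$ so that the rest maps within $O(1)$ of $\sigma$. Nearest-point projection then gives a uniform quasi-isometric embedding $u$ of this interval in $\sigma$.

Subdivide the interval into pieces with lengths in $[D,2D]$, for a large constant $D$. Then $u$ is strictly monotone on the subdivision points. Otherwise, by the coarse intermediate value theorem, two parameters at least $D$ apart would have images $O(1)$ apart. Define $\mu$ by linear interpolation.

The first and last values of $\mu$ are within $O(\rho)$ of the first and last points of $\sigma$. If $\mu$ is decreasing, or the interval is too short to subdivide, then $|I|$ and $|\sigma|$ are $O(\rho)$ and we delete everything. ∎

**Lemma 3 (polygons).** *Regard the sides of an oriented geodesic $k$-gon in a hyperbolic space, $k\ge2$, as disjoint intervals. All but length $O(k\log k)$ of the sides is covered by $O(k)$ disjoint open intervals, grouped in pairs. The intervals of a pair lie on different sides. They are exchanged by a direction-reversing $O(1)$-bi-Lipschitz involution $\pi$ that moves points by $O(1)$.*

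*Proof.* If $k=2$, add a degenerate side. Triangulate the polygon by repeatedly cutting off every second vertex, using geodesics as diagonals. The dual tree has diameter $O(\log k)$.

In each triangle, the tripod map pairs every interior point of a side with a point of another side at distance at most $\delta$. The only exceptions are the three points over the centre of the tripod.

Start at a point of the polygon and follow these pairings from triangle to triangle. The trajectory does not backtrack in the dual tree. Unless it meets an exceptional point, it therefore reaches a different side of the polygon after $O(\log k)$ steps. Trajectories are reversible, so at most $3k$ starting points lead to exceptional points.

The remaining points form $O(k)$ open intervals. These are paired by direction-reversing isometries that move points by $O(\log k)$. Apply Lemma 2 to each pair. ∎

The last lemma restates bounded penetration as a metric form of Bowditch's fineness [B3]. Call $(Y,\mathcal H)$ *fine* if for each $r$ there is $R$ such that

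> whenever $x,y\in H\in\mathcal H$ are joined in $\hat Y\setminus\{c_H\}$ by a path of length at most $r$, we have $d_Y(x,y)\le R$.

**Lemma 4.** *If $\hat Y$ is hyperbolic, bounded penetration is equivalent to fineness, with uniform control of constants.*

*Proof.* Assume fineness, and let $\beta,\gamma$ be $K$-quasigeodesics with the same ends. Let $R_0$ bound the Hausdorff distance between $K$-quasigeodesics whose corresponding ends are at most 1 apart.

Suppose both paths meet $H$, and truncate them at their entry points. Follow $\beta$ backwards until it is at distance $R_0+1$ from $c_H$. Jump to $\gamma$ by a path of length at most $R_0$, and follow $\gamma$ to its entry point. If the common initial point is reached first, no jump is needed. This path has bounded length and avoids $c_H$, so the entry points are close in $Y$. Exit points are symmetric.

If only $\beta$ meets $H$, jump to $\gamma$ in the same way before the entry point and after the exit point, and join the landing points along $\gamma$. Fineness applies again.

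Conversely, assume bounded penetration. Let $\alpha$ join $x,y\in H$, avoid $c_H$, and have length at most $r$. At most $r$ of its excursions from $H$ contain a cone point, and the rest of $\alpha$ lies in $Y$. So we may assume that $\alpha$ meets $H$ only at its ends.

Proceed along $\alpha$. On meeting another set $H'$, go through $c_{H'}$ directly to the last point of $\alpha$ in $H'$. By uniform separation, the new path has bounded length. Choose a point of $Y\setminus H$ on it, and consider two paths from there to $x$. One runs backwards. The other runs forwards to $y$ and then through $c_H$.

Neither path backtracks, and both are uniform quasigeodesics because their lengths are bounded. Their entry points in $H$ are $x$ and $y$, so $d_Y(x,y)$ is bounded. ∎

## 3. Trees of hyperbolic spaces

In this section $Z$ is a tree of uniformly hyperbolic spaces whose attaching maps are uniform quasi-isometric embeddings. Everything applies to $\hat X$, since omitting its superfluous bridges leaves $d_Z(f_vz,f_wz)$ bounded. We begin with three observations.

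**Proper embedding.** *Points of $Z_v$ at bounded distance in $Z$ are at bounded distance in $Z_v$.*

Indeed, a path between them that leaves $Z_v$ has a subpath which crosses some edge $e$, runs in one vertex space, and crosses back. The two attaching maps of $Z_e$ let us replace this subpath by one with no bridges and at most $O(1)$ times as long. Induct on the number of bridges.

**Transfer.** Let $e=vw$, and let $\gamma\subset Z_e$ be a geodesic. Let $\sigma\subset Z_v$ and $\sigma'\subset Z_w$ be geodesics whose ends are within $\rho\ge1$ of those of $f_v\gamma$ and $f_w\gamma$. Lemma 2 gives matchings $\mu_v,\mu_w$ from $\gamma$ to $\sigma,\sigma'$. Define the *transfer map*
$$\iota=\mu_w\mu_v^{-1}.$$
It is an increasing homeomorphism between subsegments of $\sigma$ and $\sigma'$ that omit length $O(\rho)$. It is $L$-bi-Lipschitz and moves points by at most $L$ in $Z$, where $L$ does not depend on $\rho$.

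**Iteration.** Suppose a hallway of length $2km$ has $\ell_0\ge G>0$. Suppose also that its subhallways of length $2m$ with middle rung of length at least $G$ are $\lambda$-hyperbolic. Then the hallway is $\lambda^k$-hyperbolic. For if, say, $\ell_m\ge\lambda\ell_0$, then the subhallway centred at $m$ forces $\ell_{2m}\ge\lambda\ell_m$, and so on.

**Proposition 5** (Bestvina–Feighn). *If hallways flare, then $Z$ is hyperbolic.*

*Proof.* Let $c$ be a loop of length at most $n$, where $n\ge2$, and put $N=n\log n$. By Lemma 1, it suffices to show that $c$ has area $O(N)$. We may assume that $c$ crosses a bridge. At a cost of $O(n)$ in area, we may also assume that its at most $n$ arcs in vertex spaces are geodesics there.

*Step 1: cut $c$ into polygons.* For an edge $e=vw$, let $a_1,\dots,a_k\in Z_e$ label the crossings of $c$ from $v$ to $w$. Let $b_1,\dots,b_k$ label the crossings back. Number them so that
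$$\sum_i d_e(a_i,b_i)\quad\text{is minimal},$$
and choose geodesics $\gamma_i=[a_i,b_i]$.

Add the geodesics $[f_va_i,f_vb_i]$ in $Z_v$ and $[f_wb_i,f_wa_i]$ in $Z_w$. Call them *twin chords of type $e$*. Together with two bridges they form a loop, which we call a *strip*.

The chords and the arcs of $c$ form oriented polygons in the vertex spaces, with at most $2n$ sides in all. The loop $c$ is the sum of these polygons and the suitably oriented strips.

Let $S$ be the disjoint union of all chords. The transfer maps between twins define an involution $\iota$ on all but length $O(n)$ of $S$. They cut the strips into $O(|S|+n)$ loops of bounded length. The polygons also have total area $O(|S|+n)$. It remains to prove that $|S|=O(N)$.

*Step 2: pair the chords.* Apply Lemma 3 to every polygon. This gives $O(n)$ pairs of intervals, covering all but length $O(N)$. Discard the pairs that involve an arc of $c$. Their total length is $O(n)$.

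We claim that a pair on two chords of the same type $e$ has length $O(1)$. Say these chords come from $\gamma_1$ and $\gamma_2$. After trimming $O(1)$, pull the intervals back by the matchings to $[p_1,q_1]\subset\gamma_1$ and $[p_2,q_2]\subset\gamma_2$, with $p_i$ nearer to $a_i$. Since $\pi$ reverses direction, $d_e(p_1,q_2)$ and $d_e(p_2,q_1)$ are $O(1)$. Therefore
$$d_e(a_1,b_2)+d_e(a_2,b_1)\le|\gamma_1|+|\gamma_2|-d_e(p_1,q_1)-d_e(p_2,q_2)+O(1).$$
Minimality proves the claim. Discard these pairs too.

Now $\pi$ is an involution on all but length $O(N)$ of $S$, and it always changes the type of a chord.

*Step 3: count.* Put $\varphi=\iota\circ\pi$. This is a partially defined injection of $S$, and it moves points by at most a constant $\rho_0$ in $Z$. By flaring and iteration, fix $m$ and $G$ such that every $\rho_0$-thin hallway of length $2m$ satisfies
$$3\ell_0\le\ell_{-m}+\ell_m+3G.\tag{$*$}$$

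Each of $\varphi^{\pm1}$ is defined on $O(n)$ intervals that omit length $O(N)$, and is uniformly bi-Lipschitz on each of them. Let $S'$ be the set on which $\varphi^j$ is defined for all $|j|\le m$. Since $m$ is fixed, $S'$ is a union of $O(n)$ intervals on which all these maps are continuous, and $|S'|\ge|S|-O(N)$.

For each such interval $J$, the segments $\varphi^{-m}J,\dots,\varphi^mJ$ lie over a path in $T$. This path does not backtrack, because $\pi$ changes type. Their closures, parametrized by $J$, therefore form a $\rho_0$-thin hallway. Sum $(*)$ over all $J$ and use injectivity:
$$3|S|-O(N)\le3|S'|\le|\varphi^{-m}S'|+|\varphi^mS'|+O(n)\le2|S|+O(n).$$
Thus $|S|=O(N)$. ∎

For the converse we cut a hallway into narrow ones, as in [MS, Proposition 5.8].

**Proposition 6.** *If $Z$ is hyperbolic, then hallways flare. This remains true if thinness is required only at $t=0$ and $t=1$.*

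*Proof.* Take a hallway of length $2m$ that is $\rho$-thin at $t=0,1$. A path between corresponding ends of consecutive rungs crosses a bridge between their vertex spaces. By proper embedding, there are therefore transfer maps between consecutive rungs, omitting length bounded in terms of $\rho$.

Composing them gives monotone injections $\psi_i:J\to\sigma_i$, where $J\subset\sigma_0$ is a segment with $|J|\ge\ell_0-O_{m,\rho}(1)$. For $p\in J$ we have
$$|i-j|\le d_Z(\psi_ip,\psi_jp)\le L|i-j|.$$
So $(\psi_ip)_i$ is a quasigeodesic with constants independent of $m$ and $\rho$.

Let $p,q\in J$. By the Morse lemma and slim quadrilaterals, $p$ is within a constant $R$ of some $\psi_iq$, or of one of the two $Z$-geodesics $[\psi_{\pm m}p,\psi_{\pm m}q]$.

In the first case $|i|\le R$, so $d_Z(p,q)\le R+LR$. By proper embedding, $d_{v_0}(p,q)<D$ for a constant $D$. In the second case, projection to $T$ shows that the geodesic in question has length at least $m-R$. Neither $R$ nor $D$ depends on $m$ or $\rho$.

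Fix $m\ge R+3D$, and cut $\lfloor|J|/D\rfloor$ consecutive segments of length $D$ from $J$. The second case applies to the ends of each. By monotonicity,
$$\ell_{-m}+\ell_m\ge3D\lfloor|J|/D\rfloor\ge3\ell_0-O_\rho(1).$$
So the hallway is $\frac54$-hyperbolic once $\ell_0$ is large in terms of $\rho$. ∎

## 4. Proof of the theorem

Let $X^\bullet$ be $X$ coned off along $\mathcal C$. It is exactly $\hat X$ with each cone tree $\tau$ collapsed to a point $\tau^\bullet$. A loop in $X^\bullet$, or a path with ends in $X$, has a *lift* to $\hat X$: at each passage through $\tau^\bullet$, insert the appropriate geodesic of $\tau$.

A loop is *reduced* if it passes through each cone point at most once. Splitting at repeated cone points writes any loop of length $n$ as a sum of at most $n+1$ reduced loops of total length $n$.

Say that the cone trees are *isolated* if for each $r$ there is $R$ such that
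$$\operatorname{diam}(\tau\cap N_r(\tau'))\le R\quad\text{in }\hat X,\text{ for all }\tau\ne\tau'.$$

By Lemma 4, it suffices to prove that the following are equivalent.

- **(A)** Conditions (4) and (5) hold.
- **(B)** $\hat X$ is hyperbolic and its cone trees are isolated.
- **(C)** $X^\bullet$ is hyperbolic and $(X,\mathcal C)$ is fine.

### (A) implies (B)

Proposition 5 shows that $\hat X$ is $\delta$-hyperbolic for some $\delta$. Suppose $p,q\in\tau$ are within $r$ of $\tau'\ne\tau$. Then the segment $[p,q]\subset\tau$ lies within $r+2\delta$ of $\tau'$. Apart from length $r$ at each end, its projection to $T$ lies in the projection of $\tau'$.

Over each vertex $v$ of this common segment, the points of $\tau$ and $\tau'$ are within $2(r+2\delta)$ in $\hat X$. By proper embedding, their distance in $\hat X_v$ is at most some $B=B(r)$. It is also at least 1.

Joining these pairs of points gives cone-bounded hallways with all rung lengths in $[1,B]$. By (5) and iteration, such a hallway of length $2km$ has $\lambda^k\le B$. This bounds $d(p,q)$.

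### (B) implies (A)

Proposition 6 gives (4). With $\rho=1$ and iteration, it also gives $m$ and $G$ such that, for every $k\ge1$, cone-bounded hallways of length $2km$ with $\ell_0\ge G$ are $\frac54$-hyperbolic.

If $0<\ell_0<G$, the two bounding cone trees are distinct. For a sufficiently large fixed $k$, isolation then forces $\ell_{km}>2G>2\ell_0$. The case $\ell_0=0$ is trivial. This proves (5).

### (B) implies (C)

**Claim.** *A reduced loop in $X^\bullet$ of length at most $n$, where $n\ge2$, has a lift of length $O(n\log n)$.*

The lift consists of at most $n$ geodesics in distinct cone trees, joined by paths of total length at most $n$. We may assume that there is at least one cone tree. Replace the joining paths by geodesics of $\hat X$, and apply Lemma 3 to the resulting polygon.

The pairs involving a joining side have total length $O(n)$. Each of the other $O(n)$ pairs lies in two distinct cone trees, so it has bounded length by isolation. The unpaired part has length $O(n\log n)$. This proves the claim.

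**Hyperbolicity.** The lift has area $O(n\log n)$ in the hyperbolic space $\hat X$. Projecting gives the same bound for reduced loops in $X^\bullet$, and hence for all loops. By Lemma 1, $X^\bullet$ is hyperbolic.

**Fineness.** First note that a bounded path in $\hat X_e$ can be *pushed* to a bounded path in $\hat X_v$. Map its cone edges to cone edges. Replace each maximal subpath in $X_e$ by a geodesic of $X_v$ between the images of its ends. The new path meets only the images of the cone points met by the old one.

Let $x,y\in C_\tau$ be joined in $X^\bullet\setminus\{\tau^\bullet\}$ by a path of length at most $r$. Below, "bounded" means bounded in terms of $r$. Remove repeated cone points, close the path through $\tau^\bullet$, and apply the claim. We obtain a bounded path $\alpha$ from $x$ to $y$ in $\hat X\setminus\tau$.

Let $T_\tau$ be the projection of $\tau$ to $T$. For a vertex or edge $s$ of $T_\tau$, let $H_s\in\mathcal H_s$ be the corresponding set and $c_s$ its cone point. We modify $\alpha$ twice.

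*First, keep $\alpha$ over $T_\tau$.* An excursion that leaves $T_\tau$ at $v$ along an edge $e$ returns along $e$. By proper embedding and (3), the two crossing points are joined by a bounded path in $\hat X_e$. Replace the excursion by the push of that path to $\hat X_v$. This avoids $c_v$, which is not in the image of $\hat X_e$ because $e\not\subset T_\tau$.

*Second, make $\alpha$ cross edges only at points of $H_e$.* Suppose it crosses $e=vw\subset T_\tau$ at $z\in\hat X_e$, so that $z\ne c_e$. Both $f_vz$ and $c_v$ are at bounded distance from $x$ in $\hat X$. By proper embedding and (3), a geodesic from $z$ to $c_e$ in $\hat X_e$ is bounded.

Remove the last edge of this geodesic. What remains joins $z$ to some $z'\in H_e$ and avoids $c_e$. Use its pushes to $\hat X_v$ and $\hat X_w$ to reroute $\alpha$ through the bridge at $z'$. By (2), the pushes avoid $c_v$ and $c_w$.

Now $\alpha$ consists of boundedly many bridges of $X$, together with bounded paths in spaces $\hat X_v\setminus\{c_v\}$ that have both ends in $H_v$. The vertex spaces are uniformly fine by Lemma 4. So the ends of each such path are at bounded distance in $X_v$, and $d_X(x,y)$ is bounded.

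### (C) implies (B)

**Hyperbolicity.** Suppose a reduced loop of bounded length passes through $x,\tau^\bullet,y$, where $x,y\in C_\tau$. The rest of the loop avoids $\tau^\bullet$, so fineness bounds $d_X(x,y)$. By projection to $T$, the segment of $\tau$ inserted in the lift has length at most $d_X(x,y)$. Thus bounded reduced loops have bounded lifts.

Let $c$ be a loop of length $n$ in $\hat X$. Its image in the hyperbolic space $X^\bullet$ is a sum of $O(n+1)$ bounded reduced loops. The difference between $c$ and the sum of their lifts is a cycle supported in the cone trees, so it is zero. Hence $c$ has area $O(n+1)$, and Lemma 1 applies.

**Isolation.** Suppose $p,q\in\tau$ are joined to $\tau'\ne\tau$ by paths of length at most $r$. Let $p_1,q_1$ be the last points of these paths in $\tau$. The paths leave them along cone edges, to points $x,y\in C_\tau$.

In $X^\bullet$, the remaining parts of the two paths meet at $\tau'^\bullet$. They form a path from $x$ to $y$ of length at most $2r$ that avoids $\tau^\bullet$. Fineness bounds $d_X(x,y)$, and
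$$d(p,q)\le2r+d(p_1,q_1)\le2r+d_X(x,y).$$

This completes the proof of the theorem. ∎

## 5. Comparison of conventions

**Uniformity and geodesics.** As is implicit in [MR], the constants of the vertex and edge spaces are uniform, and coned-off and total spaces are treated as geodesic. If they are only length spaces, use paths within 1 of the shortest length. Only the constants change.

**Cylinders and bridges.** In [MR] the bridges over $e$ form a cylinder $X_e\times[0,1]$. The sets $C_\tau$ include the corresponding subcylinders, and the vertex spaces are assumed to be uniformly properly embedded. Under that assumption, moving points along bridges to the nearest vertex space is a quasi-isometry to our $X$, and likewise for $\hat X$.

This map and its coarse inverse respect the sets $C_\tau$. Pushing paths as in Section 4 shows that (C) holds for one model exactly when it holds for the other. Lemma 4 then gives the theorem for either model.

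**Hallways.** The hallways of [MR] are drawn as discs. The flare conditions concern only their rungs, so we keep only the rungs, as is usual (compare [Ga, KS]). All our hallways are essential.

The two sides of a cone-bounded hallway are understood to follow cone trees, as they do in the proof of the converse in [MR] (compare [MS, Definition 1.47]). Imposing (5) on more hallways would only strengthen the hypothesis of the combination theorem.

**Measuring penetration.** We follow Farb in measuring penetration in $Y$. In [MR] it is also expressed through large neighbourhoods $N_\epsilon(H)$ and their path metrics. Our conclusion gives that form too.

The first half of the proof of Lemma 4 applies to entry and exit points of $N_\epsilon(H)$, after joining them to $H$. For the path metric, take $x,y\in H$ and close a geodesic $[x,y]\subset Y$ through $c_H$. Write this loop as a sum of $O(d_Y(x,y)+1)$ bounded reduced loops.

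Each of their passages through $c_H$ joins two points of $H$ that are uniformly close, by fineness. All cone edges cancel except those at $x$ and $y$, so these pairs contain a chain from $x$ to $y$. Thus $x$ and $y$ are joined in a fixed neighbourhood of $H$ by a path of length $O(d_Y(x,y)+1)$.
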